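\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Hyperplane sections and minimal rational curves]
{Hyperplane sections of Hermitian symmetric spaces;\\
flat connections and minimal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Grassmannian of rank at least three, a spinor variety of
dimension at least $15$, or an exceptional compact Hermitian symmetric
space. We show that a Fano manifold of Picard number one is a
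hyperplane section of $S$ if and only if it has the same variety of
minimal rational tangents as these sections. We also determine all
germs of minimal rational curves with this variety of tangents. This
settles the case of adjoint varieties of type $A$, which was left open
by Hwang and Li.

The proof constructs a flat connection with values in the graded Lie
algebra of $S$. The cohomology groups that obstruct it are shown to
vanish by a comparison with Kostant's Laplacian. For Lagrangian
Grassmannians, the statement on germs turns out to be false.
\end{abstract}

\subjclass[2020]{Primary: 14J45, 53C10; Secondary: 14M15, 17B56}
\keywords{variety of minimal rational tangents, recognition problem,
hyperplane section, Spencer cohomology, Kostant Laplacian}

\maketitle

\section{Introduction}

The subject of this article is the recognition problem for minimal
rational curves, which comes from the work of J.-M.~Hwang and N.~Mok,
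see \cite{Hw-ICM}. Consider a covering family of rational curves of
minimal degree on a projective manifold. The tangent directions of its
members through a general point form a projective variety $Z$, the
\textit{variety of minimal rational tangents} or VMRT. The local form
of the problem asks for all germs of neighborhoods of such curves with
given $Z$. The global form asks for all Fano manifolds of Picard number
one with given $Z$.

Mok proved in \cite{Mok} that irreducible Hermitian symmetric spaces
and homogeneous contact manifolds of Picard number one are recognized
by their VMRT. This was extended to further homogeneous and almost
homogeneous spaces, for instance in \cite{HH} and \cite{HL1}. In these
results the answer is a single model. The work closest to ours is
\cite{HL2}, where Hwang and Q.~Li classify the germs for which $Z$ is
the adjoint variety of a simple Lie algebra, excluding the types
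$A_\ell$ with $\ell\neq2$ and $C_\ell$. For $A_1$ and $C_\ell$, the
adjoint variety is a Veronese variety, to which Mok's work applies.
What remained are the flag varieties $\PP(T^*\PP^\ell)$ with
$\ell\geq3$.

Such a flag variety is a hyperplane section of
$\PP^\ell\times\PP^\ell$, and we solve the problem for sections of this
kind in general. Let $S$ be a Grassmannian $\Gr(a,a+b)$ with
$a,b\geq3$, a spinor variety of $SO(2n)$ with $n\geq6$, or one of the
two exceptional Hermitian symmetric spaces. Let $Z$ be a smooth
hyperplane section of the VMRT of $S$. Theorem \ref{germs} states that
every germ with VMRT $Z$ is the germ of a line on a hyperplane section
of $S$, and that it determines this section. Theorem \ref{fano} states
that the Fano manifolds of Picard number one with VMRT $Z$ are exactly
the smooth hyperplane sections of $S$. Apart from small cases, these
manifolds have moduli and are far from homogeneous.

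Two special cases are not new. Germs for $\Gr(3,6)$ are treated in
\cite{HL2}. The smooth section of the Cayley plane is $F_4/P_4$, whose
recognition is, as far as we know, due to Hwang, Li and Timashev. Cone
structures with homogeneous fibers are also studied in the recent
preprints \cite{CN} and \cite{Liu}. We do not use them, and we have
not checked how far \cite{Liu} overlaps with our results when $Z$ is
homogeneous. For $a\neq b$ and for odd $n$, it is not homogeneous.

Our method comes from the article \cite{CS} of A.~\v Cap and
T.~Sala\v c. They study structures that live one dimension below a
parabolic geometry. To obtain a canonical connection, they place the
Spencer complex of such a structure inside the standard complex of the
ambient graded Lie algebra, where Kostant's theorem \cite{Kostant}
applies. We do this for a hyperplane $V$ in the negative part of the
grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ that defines $S$. Since $V$ is
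not $\g_0$--invariant, the cohomology cannot be read off from Kostant's
theorem. Instead, we show that passing to $V$ perturbs Kostant's
Laplacian by less than its smallest relevant eigenvalue.

Several other ideas are borrowed. The constancy of the second
fundamental form along a minimal rational curve is due to Mok
\cite{Mok}; compare the cubic torsion of \cite{HN}. Sheaf cohomology on
$Z$ is used to produce connections in \cite{HL2}, and analytic
continuation along the curves goes back to \cite{HM1}.

In Section \ref{lag} we show that the local theorem fails for the
Lagrangian Grassmannians of rank at least four. We do not decide the
global question for them. Quadrics, $\Gr(2,n)$, the spinor variety of
dimension ten and the Lagrangian Grassmannian of rank three are not
treated; for the first two, see \cite{Mok} and \cite{HL1}.

\section{Rational curves and hyperplane sections}

We first collect the geometric background. All manifolds, bundles and
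maps are holomorphic.

\subsection{Unbendable curves}\label{unb}
A smooth rational curve $C$ in a complex manifold $X$ is
\textit{unbendable} if
$$
TX|_C\cong\cO(2)\oplus\cO(1)^p\oplus\cO^q .
$$
Local statements apply to immersed curves too, since these become
embedded in a manifold spread over $X$ along the curve.

The following facts are standard, see \cite{Hw-ICTP} and \cite{Mok}.
The small deformations of $C$ form a manifold $K$ with tangent space
$H^0(C,N_C)$. The evaluation $\mu:\mathcal U\to X$ of the universal
family is a submersion, and every section of $TX|_C$ is the variation
field of a deformation. For $x\in C$, the tangent directions of the
nearby curves through $x$ form a germ of a $p$--dimensional submanifold
$\mathcal C_x\subset\PP T_xX$. Its affine tangent space at $[T_xC]$ is
the fiber of the \textit{positive part} $\cO(2)\oplus\cO(1)^p$.

Write the quotient of $TX|_C$ by the positive part as $Q\otimes\cO$
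for a vector space $Q$. The second fundamental forms of the
$\mathcal C_x$ at $[T_xC]$ form a section of the trivial bundle
$S^2(\cO(1)^p)\otimes\cO(-2)^q$. Hence the closure of the cone of
values $\II(v,v)$ is a subset
$$
\Sigma_C\subset Q
$$
that does not depend on $x\in C$.

\begin{definition}
Let $Z\subset\PP V$ be a connected projective manifold of dimension
$p>0$. The curve $C$ is \textit{of type $Z$} if near some point
$x_0\in C$ there is a $V$--valued one--form $\theta$ which is an
isomorphism on each tangent space and maps the tangent directions of
all curves close to $C$ into $Z$.
\end{definition}

The next result is a step in the Cartan--Fubini theorem of \cite{HM1}.

\begin{lemma}\label{ext}
Let $C\subset X$ and $C'\subset X'$ be unbendable with the same $p>0$.
Let $\varphi$ be a local biholomorphism near $x_0\in C$ which maps the
germ of $C$ into $C'$, and the germs of its small deformations into
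deformations of $C'$. Then $\varphi$ extends to a biholomorphism
between neighborhoods of $C$ and $C'$.
\end{lemma}
\begin{proof}
The induced map $F:K\to K'$ is injective and the dimensions agree, so
it is locally biholomorphic. For a curve $D\in K$ and $y\in D$, the
curves through $y$ have tangent space $H^0(N_D(-y))\subset T_DK$. As
$p>0$, this embeds $D$ into a Grassmannian of $T_DK$. The derivative of
$F$ maps an open piece of this embedded curve into the corresponding
curve for $F(D)$, so it identifies the two curves. Thus $\varphi$
extends to isomorphisms $D\to F(D)$, which form a biholomorphism
$\mathcal U\to\mathcal U'$. It maps $\ker d\mu$ to $\ker d\mu'$ on an
open set, hence everywhere. So it descends to a neighborhood of $C$.
\end{proof}

\subsection{The ambient spaces}\label{amb}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded complex simple Lie
algebra and $G$ the simply connected group. Let $G_0\subset P\subset G$
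correspond to $\g_0\subset\g_0\oplus\g_1$, and put $S=G/P$. We write
$E=\g_{-1}$ for the tangent space at the base point $o$. The lines on
$S$ through $o$ are parametrized by the closed $G_0$--orbit
$Y\subset\PP E$. A hat denotes the cone over a projective variety.
Until Section \ref{lag}, $S$ is taken from the following list.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|c|c|c|c|}
\hline
$S$&$E$&$Y$&$r$&$\iota$&$\kappa$&$m$\\
\hline
$\Gr(a,a+b)$, $3\le a\le b$&$\C^a\otimes\C^b$&
$\PP^{a-1}\times\PP^{b-1}$&$a$&$a+b$&$a$&$2$\\
$D_n/P_n$, $n\geq6$&$\La^2\C^n$&$\Gr(2,n)$&$\lfloor n/2\rfloor$&
$2n-2$&$n-2$&$4$\\
$E_6/P_1$&$\C^{16}$&$D_5/P_5$&$2$&$12$&$4$&$6$\\
$E_7/P_7$&$\C^{27}$&$E_6/P_1$&$3$&$18$&$6$&$8$\\
\hline
\end{tabular}
\end{center}
\medskip

Here $r$ is the rank of $S$, and $\iota=\dim Y+2$ is both the index of
$S$ and the Coxeter number of $\g$. The number $\kappa$ is $\iota$
minus the largest Coxeter number of a simple ideal of $\g_0$.

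The module $W=H^0(S,\cO(1))$ is minuscule. In the affine chart
$\exp(E)\cdot o$ it is a graded space of polynomials
$W=\bigoplus_jW_j$ on $E$, on which $E$ acts by directional
derivatives. One has $W_0=\C$, $W_1=E^*$ and $W_2=I_2(Y)$, the space of
quadrics containing $Y$; see \cite{LM}. In the first two rows, $W_j$ is
spanned by the minors of size $j$, respectively the Pfaffians of size
$2j$. In the other two, the dimensions are $1,16,10$ and $1,27,27,1$.
One reads off that each weight of $W_j$ pairs to $1$ with exactly
$j+m\binom j2$ roots of $\g_1$.

For $u\in\hat Y$, let $\hat T_u=\g_0\cdot u$ be the tangent space of
the cone, and put $T_u=\hat T_u/\C u$ and $N_u=E/\hat T_u$. Let
$\Sigma_u\subset N_u$ be the closure of the set of values $\II(v,v)$ of
the second fundamental form of $Y$. In the four cases, see \cite{LM},
these data are as follows.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|}
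\hline
$T_u$&$N_u$&$\II(v,v)$&$\Sigma_u$\\
\hline
$\C^{a-1}\oplus\C^{b-1}$&$\C^{a-1}\otimes\C^{b-1}$&$v_1\otimes v_2$&
rank at most one\\
$\C^{n-2}\oplus\C^{n-2}$&$\La^2\C^{n-2}$&$v_1\wedge v_2$&
decomposable\\
$\La^2\C^5$&$\La^4\C^5$&$v\wedge v$&all of $N_u$\\
$\C^{16}$&$\C^{10}$&spinor square&null cone\\
\hline
\end{tabular}
\end{center}
\medskip

In each case, the stabilizer of $[u]$ in $G_0$ maps onto the identity
component of the group of linear automorphisms of $\Sigma_u$.

\subsection{Hyperplane sections}
A linear form on $E$ cuts out a smooth section of $Y$ if and only if it
has maximal rank $r$, and these forms constitute one $G_0$--orbit. We
fix such a form $\eta$ and put
$$
V=\ker\eta,\qquad Z=Y\cap\PP V .
$$
Then $Z$ is connected and spans $V$. For $u\in\hat Z$, the tangent
space of the cone is $\hat T'_u=\hat T_u\cap V$, and
$T'_u=\hat T'_u/\C u$ is a hyperplane in $T_u$. We have
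$V/\hat T'_u=N_u$, and the second fundamental form of $Z$ is the
restriction of $\II$ to $T'_u$.

\begin{lemma}\label{II}
(1) If $u\in\hat Z$ and $x\in T_u$ satisfies $\II(x,T'_u)=0$, then
$x=0$.

(2) For general $u\in\hat Z$, the values $\II(v,v)$ with $v\in T'_u$
are dense in $\Sigma_u$. In particular, they span $N_u$.
\end{lemma}
\begin{proof}
(1) The minimal rank of $\II(x,\cdot)$ for $x\neq0$ is attained at a
highest weight vector. It equals $a-1$, $n-3$, $3$ and $5$,
respectively, so it is at least two.

(2) In the first case, $\eta$ is non--zero on both summands of $T_u$
for general $u$. For general $v_1,v_2$ there is then an $s\in\C^*$ with
$sv_1+s^{-1}v_2\in T'_u$, and this vector has image $v_1\otimes v_2$.
In the other cases, a general line in $\Sigma_u$ is the image of a
linear subspace of $T_u$ of dimension $4$, $6$ or $8$. On this subspace
$\II$ is a non--degenerate quadratic form, which cannot vanish on a
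hyperplane.
\end{proof}

Any hyperplane section $X'\subset S$ is reduced and irreducible, since
$\cO(1)$ generates the Picard group. A line on $S$ that is tangent to
$X'$, or passes through a singular point of $X'$, lies in $X'$.

\begin{prop}\label{lines}
Suppose that $X'$ has a smooth point $x$ at which $\PP T_xX'$ cuts out
a smooth section of $Y$.

(1) Each line on $X'$ through $x$ lies in the smooth locus and is
unbendable of type $Z$.

(2) The singular locus of $X'$ has codimension at least three in $X'$.
In particular, $X'$ is normal.

(3) Any prime divisor of $X'$ meets a general line through a general
point.
\end{prop}
\begin{proof}
(1) The normal bundle of the line in $S$ is
$\cO(1)^{p+1}\oplus\cO^q$ with $p=\dim Z$. The derivative of the
equation of $X'$ maps it to $\cO(1)$. On $\cO(1)^{p+1}$ this map is
constant, and it is non--zero at $x$ by transversality. So it is a
split surjection with kernel $\cO(1)^p\oplus\cO^q$. Since maximal rank
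is an open condition, the line is of type $Z$.

(2) The pairs consisting of a smooth point of $X'$ and a line on $X'$
through it form a divisor in a $Y$--bundle. This divisor contains no
fiber and has irreducible general fiber, so it is irreducible. Thus the
lines on $X'$ that meet the smooth locus form an irreducible family of
dimension $\dim S+\dim Y-3$. By (1), its general member avoids the
singular locus.

Let $B$ be a component of the singular locus. A general line on $S$
through a general point of $B$ is not tangent to $B$, because $Y$ spans
$E$. So it lies in $X'$ and meets the smooth locus. These lines form a
family of dimension $\dim B+\dim Y$, whence $\dim B<\dim S-3$.

(3) Every hyperplane section of $Y$ is reduced, since $\cO(1)$ is a sum
of distinct generators of the effective cone. It therefore spans its
hyperplane. So through a general point of the divisor there is a line
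on $X'$ transverse to it. The lines close to this one still meet the
divisor, and the family in (2) is irreducible.
\end{proof}

\section{The cohomology of a hyperplane}

In this section we prove the three algebraic results on which the
construction rests. They concern the complexes
$(\La^*V^*\otimes M,\partial)$ that compute the cohomology of the
abelian Lie algebra $V$ with values in a $\g$--module $M$. For
$\Phi\in V^*\otimes\g_0$, one has
$\partial\Phi(x,y)=\Phi(x)y-\Phi(y)x$, which is the Spencer
differential.

\subsection{Kostant's Laplacian}
Normalize the invariant form on $\g$ so that all roots have squared
length $2$, and use it to identify $E^*$ with $\g_1$. Choose a compact
real form whose adjoint operation $x\mapsto x^*$ exchanges $\g_{-1}$
and $\g_1$. It gives Hermitian products on $\g$ and on $W$. Let $x_a$
be an orthonormal basis of root vectors of $E$ and put $y_a=x_a^*$.

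On $\La^*E^*\otimes M$, the differential is
$\partial_E=\sum_a(y_a\wedge\cdot)\otimes x_a$. The anticommutation
relations give Kostant's formula \cite{Kostant} in the form
\begin{equation}\label{box}
\square:=\partial_E\partial_E^*+\partial_E^*\partial_E
=\sum_a1\otimes y_ax_a-\Omega .
\end{equation}
Here $\Omega=\sum_il_i\otimes l^i$ for dual bases $l_i$ and $l^i$ of
$\g_0$. On a tensor product of irreducible $\g_0$--modules with highest
weights $\lambda$ and $\nu$, the Casimir eigenvalue is largest on the
Cartan product. Hence $\Omega\leq(\lambda,\nu)$ there.

\begin{thm}\label{van}
The complexes $\La^*V^*\otimes\g$ and $\La^*V^*\otimes W$ are exact at
$$
\La^2V^*\otimes\g_0,\qquad\La^2V^*\otimes\g_1,\qquad
V^*\otimes W_j\quad(j\geq2).
$$
\end{thm}
\begin{proof}
After applying an element of $G_0$, we may assume that $V=e^\perp$ with
$e=r^{-1/2}(e_1+\dots+e_r)$. Here the $e_i$ are unit root vectors for
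strongly orthogonal roots $-\beta_i$. View forms on $V$ as forms on $E$
that vanish on $e$.

If exactness fails, there is a non--zero $\phi$ in the given space with
$\partial\phi=0$ and $\partial^*\phi=0$. Then $\partial_E^*\phi=0$ and
$\partial_E\phi=e^*\wedge(e\cdot\phi)$, where $e$ acts on the values of
$\phi$. Therefore
\begin{equation}\label{comp}
\langle\square\phi,\phi\rangle=|e\cdot\phi|^2 .
\end{equation}
We show that the left hand side is strictly larger in each case.

The elements $\sqrt r\,e$ and $\sqrt r\,e^*$ generate a subalgebra
$\mathfrak{sl}_2$, under which $\g$ has only summands of dimension at
most three. So $|e\cdot\phi|^2\leq\frac2r|\phi|^2$ for $\g$--valued
$\phi$.

On an ideal of $\g_0$ with Coxeter number $\iota_0$, the operator
$\sum y_ax_a$ is the scalar $\iota-\iota_0$, where $\iota_0=0$ for the
center. This follows by splitting the Killing form of $\g$ into its
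traces on $\g_0$ and on $\g_{\pm1}$. Distinct roots have inner product
at most $1$, so $\Omega\leq2$ on $\La^2\g_1\otimes\g_0$. Thus
$\square\geq\kappa-2$ on this space, and $\kappa-2>2/r$ in all rows of
the table.

On $\g_1$, the operator $\sum y_ax_a$ is the scalar $2+\dim Y=\iota$.
On $\La^2\g_1\otimes\g_1$ we have $\Omega\leq3$, so
$\square\geq\iota-3>2/r$.

Finally, $W$ is minuscule. So for a root $\beta$ of $\g_1$, the
operator $y_\beta x_\beta$ is the projection onto the weights that pair
to $1$ with $\beta$, and $\Omega\leq1$ on $\g_1\otimes W_j$. By Section
\ref{amb} and \eqref{box}, this space satisfies
$$
\square\geq j+m\tbinom j2-1>j .
$$
On the other hand, $|e\cdot w|^2\leq\sum_i|e_i\cdot w|^2$ for
$w\in W_j$. If a weight of $W_j$ pairs to $1$ with $t$ of the
$\beta_i$, then the product of the corresponding $e_i$ does not kill
its weight vector, so $t\leq j$. Hence $|e\cdot\phi|^2\leq j|\phi|^2$.
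In all three cases this contradicts \eqref{comp}.
\end{proof}

\subsection{The torsion}
Theorem \ref{van} says nothing about $\La^2V^*\otimes E$, where the
torsion lives. There we use the Bott--Borel--Weil theorem
\cite{Bott,Kostant} in the following form. An irreducible homogeneous
bundle on $Y$ has no higher cohomology if all coefficients of its
highest weight, in terms of fundamental weights, are at least $-1$.
Twisting by $\cO(1)$ adds $1$ to the coefficients at the nodes that
define $Y$.

\begin{prop}\label{tors}
Let $\tau\in\La^2V^*\otimes E$. Suppose that for each $u$ in a
non--empty open subset of $\hat Z$, there is an $A_u\in\g_0$ such that
$$
\tau(u,v)\equiv A_uv\mod\hat T_u\qquad\text{for all }v\in V.
$$
Then $\tau=\partial\Phi$ for some $\Phi\in V^*\otimes\g_0$.
\end{prop}
\begin{proof}
Let $\hat T$ and $N$ be the bundles on $Y$ with fibers $\hat T_u$ and
$N_u$. Let $\mathcal G$ be the image and $\mathcal K$ the kernel of the
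natural map $\g_0\otimes\cO\to E^*\otimes N$. We first claim that the
two maps
\begin{equation}\label{onto}
E^*\otimes\g_0\to H^0(Z,\mathcal G(1)),\qquad
\g_0\to H^0(Z,\hat T(1))
\end{equation}
are onto.

The composition factors of $\g_0\otimes\cO$ have roots or zero as
highest weights. A coefficient $-2$ occurs only for the summands of
$T^*Y$, and only at a defining node. So $H^1(Y,\mathcal K(1))=0$. The
subbundle $T^*Y$ is formed by the nilradicals of the stabilizers, which
map $E$ into $\hat T$. It therefore lies in $\mathcal K$, and
$H^1(Y,\mathcal G)=0$. These two vanishings give the first surjection.
The composition factors of $\hat T$ are $\cO(-1)$ and the summands of
$TY(-1)$, so $H^1(Y,\hat T)=0$. Since $H^0(Y,\hat T(1))=\g_0$, the
second surjection follows.

Next, $\mathcal G|_Z\to V^*\otimes N|_Z$ is injective on each fiber.
Indeed, suppose that $A\in\g_0$ maps $V$ into $\hat T_u$. For
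$v\in\hat T_u$, the class of $Av$ in $N_u$ is $\II(Au,v)$. So
$Au\in\C u$ by Lemma \ref{II}(1). Then $A$ preserves $\hat T_u$, and it
maps $E=V+\hat T_u$ into $\hat T_u$.

Now $u\mapsto\tau(u,\cdot)$ defines a section of $V^*\otimes N(1)$ over
$Z$. It lies in the subbundle $\mathcal G(1)$ over an open set, hence
everywhere. By \eqref{onto} there is a $\Phi\in V^*\otimes\g_0$ with
$\tau(u,v)\equiv\Phi(u)v$ modulo $\hat T_u$. As $\Phi(v)u\in\hat T_u$,
the form $\tau'=\tau-\partial\Phi$ satisfies $\tau'(u,v)\in\hat T_u$
for all $u\in\hat Z$ and $v\in V$.

By the second map in \eqref{onto}, there is a
$\Psi\in V^*\otimes\g_0$ with $\tau'(u,v)=\Psi(v)u$. This holds for
$u\in\hat Z$ and hence for all $u\in V$. Since $\tau'$ is skew
symmetric, $\tau'=-\frac12\partial\Psi$.
\end{proof}

\subsection{Prolongations of the quadrics}
The last algebraic result will bound the number of sections of a line
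bundle that has degree one on the curves.

\begin{prop}\label{prol}
(1) For $j\geq2$, the restriction $W_j\to S^jV^*$ is injective.

(2) Let $F_j\subset S^jV^*$, $j\geq2$, be subspaces such that $F_2$
vanishes on $Z$ and all first derivatives of elements of $F_{j+1}$ lie
in $F_j$. Then $F_j\subset W_j|_V$ for all $j\geq2$.
\end{prop}
\begin{proof}
(1) No non--zero quadric containing $Y$ is divisible by $\eta$, which
settles $j=2$. Let $j\geq3$, and let $f\in W_j$ vanish on $V$. By
induction its derivatives along $V$ are zero, so $f$ is a multiple of
$\eta^j$. Differentiating $j-2$ times shows that $f=0$.

(2) Extend a quadric in $F_2$ to $E$. On $Y$ it equals $\eta$ times a
linear form, because $Y$ is linearly normal. So $F_2\subset W_2|_V$.

Now assume the claim for $j$, and let $f\in F_{j+1}$. By (1) there is a
unique $c\in V^*\otimes W_j$ such that $c(v)|_V$ is the derivative of
$f$ along $v$. The values of $\partial c\in\La^2V^*\otimes W_{j-1}$
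vanish on $V$. It suffices to prove $\partial c=0$. Then Theorem
\ref{van} gives an element of $W_{j+1}$ whose restriction to $V$ has
the same derivatives as $f$.

For $j\geq3$, we get $\partial c=0$ from (1). For $j=2$, view quadrics
as bilinear forms. There is a $\sigma\in\La^2V^*$ with
$$
c(v)(w,\cdot)-c(w)(v,\cdot)=\sigma(v,w)\,\eta\qquad(v,w\in V).
$$
Let $u\in\hat Z$ be general. Any $h\in I_2(Y)$ satisfies
$h(u,\hat T_u)=0$, and $h(v,w)=-h(u,\II(v,w))$ for $v,w\in\hat T_u$.
Putting $w=u$ in the displayed equation, we get
$$
c(u)(v,\cdot)=\sigma(u,v)\,\eta\qquad\text{on }\hat T_u .
$$
Hence $c(u)$ vanishes on $\hat T'_u\times\hat T'_u$. By Lemma
\ref{II}(2), this gives $c(u)(u,\cdot)=0$, so $c(u)$ vanishes on
$\hat T_u\times\hat T_u$. As $\eta$ is non--zero on $\hat T_u$, we
conclude that $\sigma(u,\hat T'_u)=0$.

Thus $\sigma(u,\dot u)=0$ along any curve in $\hat Z$, and so
$\sigma(u,\ddot u)=0$. By Lemma \ref{II}(2), the first and second
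derivatives at a general point span $V$. Hence $\sigma=0$.
\end{proof}

\section{Recognition}

We now turn the algebra into geometry. A curve of type $Z$ first yields
a flat connection, then an embedding of its neighborhood, and for a
Fano manifold finally a global isomorphism.

\subsection{The flat connection}

\begin{thm}\label{flat}
Let $C\subset X$ be unbendable of type $Z$, with $x_0$ and $\theta$ as
in the definition. Near $x_0$ there are one--forms $\om_0$ and $\om_1$
with values in $\g_0$ and $\g_1$ such that
$\om=\theta+\om_0+\om_1$ satisfies $d\om+\frac12[\om,\om]=0$.

Write $\om=\psi^{-1}d\psi$ for a $G$--valued map $\psi$. Then
$\varphi=\psi\cdot o$ is an immersion into $S$ that maps the germs of
all curves close to $C$ into lines.
\end{thm}
\begin{proof}
\textit{Torsion.} Let $\gamma(t)$ parametrize a curve $D$ close to $C$,
with $\gamma(0)=x$ close to $x_0$. Put $u(t)=\theta(\dot\gamma(t))$ and
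assume that $u(0)$ is general in the sense of Lemma \ref{II}(2). Let
$Q$ and $\Sigma_D$ be as in Section \ref{unb}. The form $\theta$
induces isomorphisms $i_t:Q\to N_{u(t)}$, and by Lemma \ref{II}(2) they
map $\Sigma_D$ onto $\Sigma_{u(t)}$.

Choose $g(t)\in G_0$ with $g(0)=1$ and $g(t)[u(t)]=[u(0)]$. Then
$g(t)i_ti_0^{-1}$ is a curve of automorphisms of $\Sigma_{u(0)}$
through the identity. By Section \ref{amb}, we can modify $g(t)$ by
elements of the stabilizer of $[u(0)]$ to achieve $g(t)i_t=i_0$.

A section $v$ of $TX|_D$ has constant image in $Q$. So
$g(t)\theta(v(t))$ is constant modulo $\hat T_{u(0)}$. Realize $v$ by a
deformation $\gamma_s$. Since $\theta(\dot\gamma_s)\in\hat Y$, we get
at $s=t=0$
$$
d\theta(\dot\gamma,v)=\partial_t\theta(v)-\partial_s\theta(\dot\gamma_s)
\equiv-\dot g(0)\,\theta(v)\mod\hat T_{u(0)} .
$$
Here $v(0)\in T_xX$ is arbitrary, and $u(0)$ ranges over an open subset
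of $\hat Z$. So Proposition \ref{tors} applies to $d\theta$ at each
point $x$. Using a fixed right inverse of $\partial$ on its image, we
obtain a holomorphic $\om_0$ with $d\theta+[\om_0,\theta]=0$.

\textit{Curvature.} Differentiating this equation shows that
$R=d\om_0+\frac12[\om_0,\om_0]$ satisfies $[R,\theta]=0$. So its values
in $\La^2V^*\otimes\g_0$ are $\partial$--closed. By Theorem \ref{van},
there is an $\om_1$ with $R+[\theta,\om_1]=0$. The curvature of $\om$
now has values in $\g_1$, and the Bianchi identity says that it is
$\partial$--closed. As $\g$ has no component of degree two, Theorem
\ref{van} shows that it vanishes. The map $\varphi$ is an immersion
because $\theta$ is injective.

\textit{Lines.} Put $\nabla=d+\om_0$, and let $D$ be any curve close to
$C$. For $v$ and $\gamma_s$ as above, the vanishing of the torsion
gives
$$
\nabla_t\theta(v)=\nabla_s\theta(\dot\gamma_s)\in\hat T_u .
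$$
If $v$ lies in the positive part, then $\theta(v(t))\in\hat T'_{u(t)}$
for all $t$. So the class of $\nabla_t\theta(v)$ in $N_u$ is
$\II(\nabla_tu,\theta(v))$. The positive part is generated by its
sections, and Lemma \ref{II}(1) implies $\nabla_tu\in\C u$.

Multiply $\psi$ along $\gamma$ by a $G_0$--valued function to make
$\om_0(\dot\gamma)=0$. Then $\om(\dot\gamma)$ lies in
$\C u(0)\oplus\g_1$. This space is contained in the Lie algebra of the
stabilizer of the line through $o$ in direction $u(0)$. Hence
$\varphi\circ\gamma$ stays in a translate of that line.
\end{proof}

\subsection{Germs of curves}

\begin{thm}\label{germs}
Let $C\subset X$ be an unbendable curve of type $Z$. Then there is a
hyperplane section $X'\subset S$ and a biholomorphism $\varphi$ from a
neighborhood of $C$ onto a neighborhood of a line in the smooth locus
of $X'$, which maps $C$ to this line.

The germ of $X$ along $C$ determines $X'$ and $\varphi$ up to a
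projective transformation of the linear span of $X'$.
\end{thm}
\begin{proof}
Let $\varphi$ be the immersion from Theorem \ref{flat}, and put
$L=\varphi^*\cO(1)$. Consider a finite dimensional space $\mathcal W$
of sections of $L$ with the following property: a section that vanishes
to second order at a point vanishes on the curves through that point.
We claim that
\begin{equation}\label{bound}
\dim\mathcal W\leq\dim W-1 .
\end{equation}

Filter $\mathcal W$ by the order of vanishing at a general point $x$,
and let $F_j\subset S^jV^*$ be the space of leading terms of degree
$j$. By assumption, $F_2$ vanishes on an open subset of $Z$ and hence
on $Z$. Near $x$ the dimensions of the filtration are constant. So a
section vanishing to order $j+1$ at $x$ lies in a family of sections
$s_y$ vanishing to order $j+1$ at $y$. Differentiating in $y$ shows
that the first derivatives of $F_{j+1}$ lie in $F_j$. This is Cartan's
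prolongation property of fundamental forms. Proposition \ref{prol} now
gives
$$
\dim\mathcal W\leq1+\dim V+\sum_{j\geq2}\dim W_j=\dim W-1 .
$$

Since the curves are mapped into lines, \eqref{bound} applies to
$\varphi^*W$. So a non--zero $s\in W$ vanishes on the image of
$\varphi$. Let $X'$ be its zero set. In a chart centered at
$\varphi(x_0)$, the leading term of $s$ lies in some $W_j$ and vanishes
on $V$. By Proposition \ref{prol}(1), $j=1$. Thus $X'$ is smooth at
$\varphi(x_0)$ with tangent space $V$, and $\varphi$ is a local
biholomorphism to $X'$. Proposition \ref{lines}(1) and Lemma \ref{ext}
extend it along $C$.

For uniqueness, work on a simply connected neighborhood of $C$. By
adjunction, $L^{\iota-1}$ is the anticanonical bundle, and this
determines $L$. As $L$ has degree one on the curves, \eqref{bound}
applies to every finite dimensional space of sections. But
$\varphi^*W=W/\C s$ already has dimension $\dim W-1$. So $\varphi$ is
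the map defined by the complete linear system of $L$.
\end{proof}

\subsection{Fano manifolds}
A \textit{family of minimal rational curves} on a projective manifold
is an irreducible component of the space of rational curves whose
members through a general point $x$ form a non--empty projective
family. Its general member is immersed and unbendable. By
\cite{Keb} and \cite{HM2}, taking tangent directions maps the
normalized family of members through $x$ finitely and birationally onto
the VMRT at $x$.

\begin{thm}\label{fano}
Let $X$ be a Fano manifold of Picard number one. Then $X$ has a family
of minimal rational curves whose VMRT at a general point is
projectively equivalent to $Z\subset\PP V$ if and only if $X$ is
isomorphic to a smooth hyperplane section of $S$.
\end{thm}
\begin{proof}
On a smooth hyperplane section, the lines through a general point are
free. So they form a smooth section of $Y$, which is equivalent to $Z$.

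Conversely, suppose that the VMRT is $Z$. Choose a Zariski open set
$M\subset X$ over which the VMRTs form a locally trivial bundle. We may
assume that for $x\in M$, the unbendable members through $x$ are
parametrized by a dense Zariski open subset of $Z$. Call a member
\textit{good} if it is unbendable and meets $M$. Good curves are of
type $Z$, and their union $X^0$ is Zariski open. Every divisor of $X$
is ample and so meets them. Hence $X\setminus X^0$ has codimension at
least two, and $X^0$ is simply connected, as $X$ is.

Each good curve through $y\in X^0$ gives, by Theorem \ref{germs}, a
germ at $y$ of an immersion into projective space, unique up to
projective transformations. The same germ serves for all nearby curves.
For $y\in M$ the good curves through $y$ form a connected family, so
the class of the germ does not depend on the curve. By the identity
theorem this holds for all $y\in X^0$.

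Analytic continuation therefore yields a local biholomorphism $\Phi$
from $X^0$ to the smooth locus of a hyperplane section $X'\subset S$,
which maps good curves isomorphically onto lines. The bundle
$\Phi^*\cO(1)$ and its sections extend to an ample line bundle $L$ on
$X$ and to sections of $L$. So $\Phi$ is algebraic.

Let $\Gamma\to X'$ be the normalization of $X'$ in the function field
of $X$. By Zariski's main theorem, $X^0$ is an open subset of $\Gamma$.
We claim that its complement contains no divisor. Let $x'\in X'$ be
general, so that all its preimages lie in $M$, and let $\ell$ be a
general line through $x'$. Then $\ell$ lifts to a good curve through
each preimage of $x'$. Since $X'$ is normal and $\Gamma\to X'$ is
finite, each component of the preimage of $\ell$ maps onto $\ell$. So
each component is one of these good curves, and the preimage of $\ell$
lies in $X^0$. By Proposition \ref{lines}(3), it meets any given
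divisor of $\Gamma$. This proves the claim.

Consequently, both $X$ and $\Gamma$ equal
$\operatorname{Proj}\bigoplus_kH^0(X^0,L^k)$. So $\Phi$ extends to a
finite morphism $X\to X'$ which is \'etale in codimension one. By
purity of the branch locus, it is \'etale over the smooth locus. By
Proposition \ref{lines}(2), the local rings of $X'$ at the remaining
points are complete intersections of dimension at least three. Such
rings are pure by \cite[X, Th\'eor\`eme 3.4]{SGA2}, so $\Phi$ is
\'etale everywhere. Then $X'$ is a smooth Fano manifold. It is simply
connected, and $\Phi$ is an isomorphism.
\end{proof}

Taking $a=b=\ell+1$, we obtain the case that was excluded in
\cite{HL2}.

\begin{cor}
Let $Z\subset\PP\mathfrak{sl}(\ell+1,\C)$ be the adjoint variety, with
$\ell\geq2$. Every unbendable curve of type $Z$ has the germ of a line
on a hyperplane section of $\Gr(\ell+1,2\ell+2)$. The Fano manifolds of
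Picard number one with VMRT $Z$ are exactly the smooth hyperplane
sections of this Grassmannian.
\end{cor}

In the affine chart of square matrices, the section
$\operatorname{tr}=0$ gives the flat structure, and the section
$\det=1$ gives the bi--invariant structure on $SL(\ell+1,\C)$.

\subsection{Example: Lagrangian Grassmannians}\label{lag}
For the Lagrangian Grassmannian $S$ of rank $n$, we have $E=S^2\C^n$,
$\g_0=\mathfrak{gl}(n,\C)$ and $Y=v_2(\PP^{n-1})$. The hyperplane $V$
consists of the trace--free symmetric matrices, and $\hat Z$ consists
of the squares of null vectors. Here Lemma \ref{II}(2) fails, and so
does the local theorem. The example is modeled on Hwang's use of
two--step nilpotent groups in \cite{Hw-met}.

\begin{prop}
For $n\geq4$, there is an unbendable curve of type $Z$ whose germ is
not that of a line on a hyperplane section of $S$.
\end{prop}
\begin{proof}
Choose a skew symmetric matrix $k\neq0$ and a non--zero $e\in V$ that
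commutes with $k$. Put $\sigma(x,y)=\operatorname{tr}(k(xy-yx))$. Then
$\sigma\neq0$ and $\sigma(e,\cdot)=0$. Also $\sigma(u,b)=0$ for
$u\in\hat Z$ and $b\in\hat T'_u$, because $ub=bu=0$. The bracket
$\sigma(x,y)e$ makes $V$ a nilpotent Lie algebra. Let $\theta$ be the
left Maurer--Cartan form of the simply connected group, so
$d\theta=-\sigma\otimes e$.

Let $K$ be the space of curves $x\exp(tu)$ with $u\in\hat Z$. Let
$\mathcal U\to K$ be the $\PP^1$--bundle obtained by adding $t=\infty$.
A tangent vector to $K$ is a pair $(a,b)\in V/\C u\times T'_u$, and its
variation field is
$$
a+tb-t\sigma(u,a)e\mod u .
$$
Applying $\sigma(u,\cdot)$ shows that this vanishes at $t$ exactly when
$a=-tb$. So the fibers of the evaluation map are spanned by vector
fields with $K$--component $(-tb,b)$. Their component along
$\partial_t$ is at most linear in $t$. After division by $t$, they are
regular at $t=\infty$, and their $K$--components stay independent.

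The fibers therefore extend to a foliation of $\mathcal U$ that is
nowhere tangent to the $\PP^1$--fibers. Its local leaf spaces along one
such fiber form a manifold $X$ containing a rational curve $C$. The
normal bundle of $C$ is the quotient of the trivial bundle $T_CK$ by
the subbundle $\{(-tb,b)\}\cong\cO(-1)^p$. This is
$\cO(1)^p\oplus\cO^q$, so $C$ is unbendable of type $Z$.

Suppose that $C$ had the germ of a line on a hyperplane section of $S$.
Pulling back the Maurer--Cartan form of $G$ gives forms $\theta'$ and
$\om_0$ with $d\theta'+[\om_0,\theta']=0$. At each point,
$\theta'\theta^{-1}:V\to E$ is injective and maps $Z$ into $Y$. It
induces an embedding of the quadric $Z$ into $\PP^{n-1}$ by sections of
its hyperplane bundle. So it is the restriction of an element of
$GL(n,\C)$. After a change of gauge $\theta'=\theta$, and hence
$\sigma\otimes e=\partial\Phi$ for some $\Phi\in V^*\otimes\g_0$.

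Take a general $u=\alpha^2\in\hat Z$ and put $A=\Phi(u)$. In
$N_u=S^2(\C^n/\C\alpha)$, we then have $Av=\sigma(u,v)e$ for all
$v\in V$. So $v\mapsto Av$ has rank one as a map $V\to N_u$. If
$\beta\perp\alpha$ is null, then $\sigma(u,\beta^2)=0$, and therefore
$A\beta\in\C\alpha$ for $\beta\notin\C\alpha$. Such vectors span
$\alpha^\perp$, as $n\geq4$. Hence $A\equiv\gamma\alpha^T$ modulo
$\C\alpha$ for some vector $\gamma$. So $Av$ is the symmetric product
of $\gamma$ and $v\alpha$, up to a constant factor. As $v\alpha$ runs
through all of $\C^n$, the map has rank $0$ or $n-1$. This is a
contradiction.
\end{proof}

\end{document}
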